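# Globally stable unpredictable solutions of Duffing type equations with large Markov coefficients

Claude

*Autonomous unpublished manuscript*

**Summary.** We study a Duffing type equation whose damping, stiffness and excitation have components generated by a finite Markov chain. Earlier work requires these components and the excitation to be small. Here the spring is hardening, the linear stiffness is of order $\kappa$, and the damping, which may change sign, has lower mean $\gamma>0$. We prove that there is a unique bounded solution, and that it is unpredictable and globally exponentially stable, if $\gamma\sqrt\kappa$ is large and the norm of the excitation is below a constant times $\gamma^{3/2}\kappa^{7/4}$. The sign condition on $\gamma$ is necessary, and both inequalities are optimal up to constant factors. Existence alone needs neither inequality. The solution shares its sequences of convergence and divergence with the coefficients.

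## 1 Introduction

The damping, stiffness and load of a real oscillator fluctuate, and the fluctuations need not be small. Two questions arise. Does the oscillator still forget its initial state and settle on one response? Does that response inherit the irregularity of the fluctuations? We answer both for a hardening Duffing oscillator driven by a Markov chain.

Irregularity will mean unpredictability, the recurrence property introduced by Akhmet and Fen [2, 3]. Akhmet [4] found it in realizations of finite Markov chains. Related studies treat Duffing equations with Poisson stable coefficients [5] and quasilinear systems with more general unpredictable inputs [6].

For the classical equation
$$x''+\gamma x'+\kappa x+x^3=f(t),\tag{1}$$
convergence of all solutions to one another was studied by Loud [7] and by Fitouri and Haraux [8]. For weak damping, $\gamma\le2\sqrt\kappa$, the best criterion known to us is that of Haraux [9, Section 3]:
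$$\limsup_{t\to\infty}|f(t)|<6^{-1/2}\gamma^{3/2}\kappa^{3/4}.\tag{2}$$
Global attraction for strong damping is treated in [10].

This article concerns the equation
$$x''+p(t)x'+q(t)x+r(t)x^3=f(t),\tag{3}$$
where
$$p=p_0+p_1,\quad q=q_0+q_1,\quad r=r_0+r_1,\quad f=(F_0+F_1)\cos\lambda t.$$
Components with index $0$ are periodic, and those with index $1$ come from a Markov chain. The model is due to Akhmet, Tleubergenova and Zhamanshin [1]. Their theorem asserts that, under conditions (C1)–(C7), a certain ball contains a unique exponentially stable unpredictable solution. The conditions make the integral operator of the periodic linear part a contraction, so $p_1$, $q_1$ and the cubic term must be small relative to the decay rate. They also postulate that the sequences of convergence and divergence are aligned with the period.

We obtain the following.

- **Global stability with large coefficients (Theorem 1).** The Markov components may exceed the mean damping by any factor, and the cubic term may dominate the linear one. For an excitation of fixed, piecewise smooth shape, the admissible amplitude is of order $\kappa^{7/4}$. This gains a factor $\kappa$ over (2), even for (1).
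- **Existence without smallness (Theorem 2).** A hardening spring and a positive lower mean of the damping suffice.
- **Optimality (Theorem 3).** The sign condition and the exponents in Theorem 1 cannot be improved.
- **The range of [1] (Corollary 1).** Conditions (C2)–(C4) and (C7) can be replaced by one generic condition on the decay rates of the components. Some such condition is needed: Example 2 satisfies (C1)–(C7), yet its solution is periodic.

We use three classical ideas: the first correction to an adiabatic invariant [11], the Liouville–Green approximation [12], and Shcherbakov's results on Poisson stable solutions [13]. The main work is to make the first two uniform in the amplitude and accurate enough to reach the resonance threshold.

## 2 Preliminaries

### 2.1 Unpredictable functions

We write $z=(x,x')$ and use the maximum norm in $\mathbb R^2$. A solution is *bounded* if $z$ is bounded on $\mathbb R$.

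**Definition 1** [3]. A bounded, uniformly continuous function $\psi$ is *unpredictable* if there are $\epsilon_0,\sigma>0$ and sequences $t_n,s_n\to\infty$ such that $\psi(t+t_n)\to\psi(t)$ locally uniformly and
$$|\psi(t+t_n)-\psi(t)|\ge\epsilon_0\quad\text{for }|t-s_n|\le\sigma.\tag{4}$$
We call $t_n$ a convergence sequence and $s_n$ a divergence sequence. Finitely many terms may be discarded.

**Definition 2.** A bounded solution $z$ is *exponentially stable* if there are $\mu,B,K>0$ such that
$$\|\bar z(t)-z(t)\|\le Ke^{-\mu(t-s)}\|\bar z(s)-z(s)\|\tag{5}$$
for all $t\ge s$ and all solutions with $\|\bar z(s)-z(s)\|\le B$. The stability is *global* if $B$ is arbitrary, with $K$ depending on $B$.

We use the norms
$$\|g\|_0=\sup|g|,\qquad\|g\|_1=\|g\|_0+\sup_t\operatorname{Var}_{[t,t+1]}g,\qquad\|g\|_2=\|g\|_0+\|g'\|_1.$$
In the last one, $g$ is Lipschitz and $g'$ is its right derivative.

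### 2.2 Markovian coefficients

Let $X=(X_n)_{n\in\mathbb Z}$ be a stationary irreducible Markov chain with finitely many states. A word or path is *admissible* if all its transitions have positive probability. We assume that there are admissible words
$$e_0e_1e_3,\qquad e_0e_2e_3,\qquad e_1\ne e_2.$$
The chain of [1], the reflected random walk on $\{-4,-2,0,2,4,6\}$, has the words $0,\pm2,0$.

An admissible realization is *rich* if every admissible word occurs infinitely often in $X_0X_1\dots$. Almost every realization is rich. **From now on a rich realization is fixed**, so all results hold with probability one.

Fix $h>0$ and put $\rho(t)=X_n$ on $[nh,(n+1)h)$. As in [1], each $\theta\in\{p_1,q_1,r_1,F_1\}$ is the bounded solution of $\theta'=\alpha\theta+\Sigma(\rho(t))$:
$$\theta(t)=\int_{-\infty}^te^{\alpha(t-s)}\Sigma(\rho(s))\,ds.\tag{6}$$
Here $(\alpha,\Sigma)$ is $(\alpha_p,P)$, $(\alpha_q,Q)$, $(\alpha_r,R)$ or $(\alpha_F,F)$. The rates are negative, and $P,Q,R,F$ are one-to-one real functions of the state. The norms $\|\theta\|_2$ are bounded independently of the realization, although $\theta'$ has jumps.

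Let $\omega$ be the common period of the periodic components.

**Definition 3.** A sequence $t_n\to\infty$ is a *convergence sequence of the coefficients* if $t_n\to0\pmod\omega$ and all four Markov components converge along it as in Definition 1. A bounded solution is *synchronized along* $t_n$ if $z(t+t_n)\to z(t)$ locally uniformly and (4) holds for $x,p_1,q_1,r_1,F_1$ with common $s_n,\epsilon_0,\sigma$.

A synchronized solution is unpredictable, and so is its first coordinate $x$.

Define the *lower mean* of the damping by
$$\gamma_*=\frac1\omega\int_0^\omega p_0(t)\,dt+\frac1{|\alpha_p|}\min_{\mathcal C}\frac1{|\mathcal C|}\sum_{e\in\mathcal C}P(e),\tag{7}$$
where $\mathcal C$ runs over the simple cycles of the chain. Integrating the equation for $p_1$ gives $\int_s^tp_1=|\alpha_p|^{-1}\int_s^tP(\rho)+O(1)$. Every admissible word splits into simple cycles and a bounded remainder. Hence
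$$\int_s^tp\ge\gamma_*(t-s)-C_*\qquad(t\ge s),\tag{8}$$
with $C_*$ independent of the realization. A rich realization repeats a minimizing cycle arbitrarily many times in a row. Therefore $\int_s^tp=\gamma_*(t-s)+O(1)$ on arbitrarily long intervals.

## 3 Main results

Two conditions are assumed throughout this section:

- **(A1)** $p_0,q_0,r_0,F_0$ are continuous and have period $\omega=2\pi/\lambda$;
- **(A2)** $\alpha_F\notin\{\alpha_p,\alpha_q,\alpha_r\}$.

For global stability we add the following, with $M\ge1$ and $\kappa,\gamma,\delta>0$:

- **(A3)** $q\ge\kappa$, $r\ge1/M$, $\|p\|_1\le M$, $\|q\|_2\le M\kappa$, $\|r\|_2\le M$;
- **(A4)** $\int_s^tp\ge\gamma(t-s)-M$ for all $t\ge s$;
- **(A5)** $\gamma\sqrt\kappa\ge1/\delta$;
- **(A6)** $N_\kappa(f):=\inf_g\big(\|g\|_2+\kappa\|f-g\|_0\big)<\delta\gamma^{3/2}\kappa^{7/4}$.

By (8), condition (A4) holds with $\gamma=\gamma_*$ if $\gamma_*>0$ and $M$ is large. The choice $g=0$ in (A6) gives a condition of the form (2). The choice $g=f$ gives $\|f\|_2<\delta\gamma^{3/2}\kappa^{7/4}$.

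We first show that the Markov components force every bounded solution to diverge from its shifts.

**Lemma 1.** *Let $t_n$ be a convergence sequence of the coefficients and let $x$ be a bounded solution. Then (4) holds for $x,p_1,q_1,r_1,F_1$ with common $s_n\to\infty$, $\epsilon_0$ and $\sigma$.*

*Proof.* Let $\mathcal T$ be the shift of paths and let $k_n$ be the integer nearest to $t_n/h$. Let $(\tau,Y)$ be a limit point of $(t_n-k_nh,\mathcal T^{k_n}X)$. Then $F_1^Y(t+\tau)=F_1^X(t)$, where the superscript indicates the path. Differentiation and the injectivity of $F$ give $\rho^Y(t+\tau)=\rho^X(t)$. The function $\rho^X$ has a jump, jumps occur only on $h\mathbb Z$, and $|\tau|\le h/2$. So $\tau=0$ and $Y=X$. Thus $t_n-k_nh\to0$, and for large $n$ we have $X_{k_n}=X_0$. In particular, $k_n$ is a multiple of the period $d$ of the chain.

Complete the two words of Section 2.2 to loops $\mathsf A,\mathsf B$ at $e_0$, of equal length $l\ge2$, which differ only in the second letter. Let $Y^0$ be the periodic path $\dots\mathsf{AAA}\dots$, with a block starting at index $0$. For $m=1,\dots,4$, obtain $Y^m$ by replacing the $m$ blocks preceding index $0$ by $\mathsf B$. By (6), the corresponding components satisfy
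$$\theta^m(t)-\theta^{m-1}(t)=c_\theta e^{\alpha(t+mlh)}\quad(t\ge0),\tag{9}$$
where $c_\theta=(\Sigma(e_2)-\Sigma(e_1))\int_h^{2h}e^{-\alpha s}ds\ne0$.

Choose multiples $L_n\to\infty$ of $l$ with $k_n-2L_n\to\infty$. Every large multiple of $d$ is the length of a loop at $e_0$. So the five words $Y^m_{-L_n}\dots Y^m_{L_n}$ can be joined into an admissible word in which their centres are $k_n$ apart. By richness, it occurs in $X$ with its first centre at some $j_n\ge n$. With $\tau_{n,m}=j_nh+mt_n$ we get
$$\theta(t+\tau_{n,m})\to\theta^m(t)\quad\text{uniformly on }[0,1],\qquad m=0,\dots,4.\tag{10}$$

Put
$$\Delta_n=\max_{1\le m\le4}\ \max_{0\le t\le1}|x(t+\tau_{n,m})-x(t+\tau_{n,m-1})|.$$
Suppose that $\Delta_n\to0$ along a subsequence. Since $x''$ is bounded, we may assume that the five shifts of $x$ converge in $C^1[0,1]$ to one function $y$, and that $j_nh\to\phi\pmod\omega$. Then $y$ solves five equations with the same periodic components and with Markov components $\theta^m$. Subtracting consecutive equations gives, for $m=1,\dots,4$,
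$$c_{p_1}e^{\alpha_pt}\beta_p^my'+c_{q_1}e^{\alpha_qt}\beta_q^my+c_{r_1}e^{\alpha_rt}\beta_r^my^3=c_{F_1}e^{\alpha_Ft}\beta_F^m\cos\lambda(t+\phi),$$
where $\beta_p=e^{\alpha_plh}$, and similarly for $q,r,F$.

Combine these identities with the coefficients of the polynomial $\beta(\beta-\beta_p)(\beta-\beta_q)(\beta-\beta_r)$. The left side vanishes. By (A2), $\cos\lambda(t+\phi)$ must then vanish on $[0,1]$, which is impossible. Hence $\liminf\Delta_n>0$.

Take $s_n=t+\tau_{n,m-1}$, where $(m,t)$ attains $\Delta_n$. The five differences in (4) are bounded away from zero at $s_n$: for $x$ by what was just proved, and for the components by (9) and (10). All five functions are Lipschitz, which gives $\sigma$. ∎

**Lemma 2.** *(a) Let $z_*$ be continuous and $\omega$-periodic. If (3) has exactly one solution with $\|z-z_*\|_0\le B$, then this solution is synchronized along every convergence sequence of the coefficients.*

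*(b) Convergence sequences of the coefficients exist. If (3) has a bounded solution, then it has a solution synchronized along one of them.*

*Proof.* (a) The shifts $z(\cdot+t_n)$ are precompact for locally uniform convergence. Every limit solves (3) and lies in the same ball, so it equals $z$. Apply Lemma 1.

(b) We use Shcherbakov's theorem [13] in the following form. Let a continuous map $\pi$ of compact metric spaces intertwine two continuous self-maps, both denoted by $\mathcal T$. If $y$ is recurrent and $\pi^{-1}(y)\ne\emptyset$, then $\pi^{-1}(y)$ contains a recurrent point.

Indeed, the nonprincipal ultrafilters $\mathcal U$ with $\mathcal U\text{-}\lim\mathcal T^ky=y$ form a nonempty closed subsemigroup of $\beta\mathbb N$. It contains an idempotent by the Ellis–Numakura lemma [14]. For this idempotent and any $\zeta\in\pi^{-1}(y)$, the point $\mathcal U\text{-}\lim\mathcal T^k\zeta$ is recurrent and lies in $\pi^{-1}(y)$.

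The rich path $X$ is recurrent. Apply the theorem to the map $(Y,\phi)\mapsto(\mathcal TY,\phi+h)$, where $\phi\in\mathbb R/\omega\mathbb Z$. Some $(X,\phi)$ is recurrent. So is $(X,0)$, because rotations of $\phi$ commute with the map. Its return times $k_n$ give a convergence sequence $k_nh$.

Now let $B$ bound the given solution. Consider the triples $(Y,\phi,z)$ in which $\|z\|_0\le B$ and $z$ solves the equation with path $Y$ and periodic data shifted by $\phi$. They form a compact set, invariant under the time shift by $h$. A recurrent triple above $(X,0)$ gives a solution that converges along a convergence sequence of the coefficients. Apply Lemma 1. ∎

Next we construct an adiabatic invariant valid at all amplitudes. We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ for $A\lesssim B\lesssim A$. In Lemma 3 the constants are absolute.

**Lemma 3.** *Let $p\in C^1$ and $a,b,c\in C^2$, with $a,c\ge0$, $a+c>0$ and $3b^2\le ac$. Suppose that functions $\eta$ and $\eta_2\ge\eta^2$ satisfy*
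$$\begin{aligned}&|p|\le\eta,&&|a'|\le\eta a,&&|b'|\le\eta\sqrt{ac},&&|c'|\le\eta c,\\&|p'|\le\eta_2,&&|a''|\le\eta_2a,&&|b''|\le\eta_2\sqrt{ac},&&|c''|\le\eta_2c.\end{aligned}\tag{11}$$
*Put $\mathcal H=\frac12w^2+\frac12au^2+bu^3+\frac14cu^4$ and $\Omega=(a^2+c\mathcal H)^{1/4}$. Then $\mathcal H\asymp w^2+au^2+cu^4$. Moreover, there is a function $\Lambda(t,u,w)$, defined for $(u,w)\ne0$, such that*
$$|\Lambda-\log(\mathcal H/\Omega)|\lesssim1+\frac\eta\Omega,\qquad|\Lambda'+p|\lesssim\frac{\eta_2}\Omega+\Big(1+\frac\eta\Omega\Big)\frac{|\tilde f|}{\sqrt{\mathcal H}}.\tag{12}$$
*Here $\Lambda'$ is the derivative along any solution of*
$$u''+pu'+au+3bu^2+cu^3=\tilde f(t),\qquad w=u'.\tag{13}$$

*Proof.* Since $|3bu^3|\le\frac{\sqrt3}2(au^2+cu^4)$, we have $u\mathcal H_u\asymp au^2+cu^4$. Integration in $u$ gives the first assertion. It also follows that, for frozen $a,b,c$, every nonzero orbit of $\dot u=w$, $\dot w=-\mathcal H_u$ is periodic. Let $T$ be its period, $I=\int_0^Tw^2$ the area it encloses, and $\langle\cdot\rangle$ the time average over it.

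Regular closed level curves persist under small changes of the level and the parameters. So $T$ and $L=\log I$ are smooth functions of $(u,w,a,b,c)$ in a neighbourhood of
$$\mathcal D=\{(u,w)\ne0,\ a,c\ge0,\ a+c>0,\ 3b^2\le ac\}.$$
Below, $k$ runs over $a,b,c$. Differentiating the area integral gives $I_w=Tw$ and $I_k=T(\mathcal H_k-\langle\mathcal H_k\rangle)$. Hence $\varphi_0=1-wL_w$ and $\varphi_k=L_k$ have zero average. With $\Phi_s$ the frozen flow, put
$$W_j=\frac1T\int_0^Ts\,\varphi_j\circ\Phi_s\,ds\quad(j=0,a,b,c),\qquad\Lambda=L-pW_0-\sum_kk'W_k.$$
Integration by parts shows that the derivative of $W_j$ along the frozen flow is $\varphi_j$.

Along (13), the total derivative is the frozen derivative plus $\mathcal X=(\tilde f-pw)\partial_w+\sum_kk'\partial_k$. Since $L$ is conserved by the frozen flow,
$$L'=-p+p\varphi_0+\sum_kk'\varphi_k+\tilde fL_w.$$
Therefore
$$\Lambda'+p=\tilde fL_w-p'W_0-\sum_kk''W_k-p\,\mathcal XW_0-\sum_kk'\,\mathcal XW_k.\tag{14}$$

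To estimate these terms at a given point, set
$$\ell=\sqrt{\mathcal H}/\Omega,\quad m_w=\ell\Omega,\quad m_a=\Omega^2,\quad m_b=\Omega^2/\ell,\quad m_c=\Omega^2/\ell^2,$$
and regard these numbers as constants. Divide $(u,w,a,b,c)$ by $(\ell,m_w,m_a,m_b,m_c)$ and multiply time by $\Omega$. This maps frozen flows to frozen flows. It takes the given point into the compact set $\mathcal D\cap\{\mathcal H=1,\ a^2+c=1\}$, on which $L$, $W_j$ and their first derivatives are bounded. Scaling back, we get $I\asymp\mathcal H/\Omega$, $|L_w|\lesssim\mathcal H^{-1/2}$, and
$$|W_j|\lesssim\frac1{m_j\Omega},\qquad|\partial_iW_j|\lesssim\frac1{m_im_j\Omega}\quad(i=w,a,b,c),$$
where $m_0=1$. Finally, $a\le m_a$, $\sqrt{ac}\le m_b$, $c\le m_c$ and $|w|\le\sqrt2m_w$. Together with (11) and (14), this gives (12). ∎

In the next two lemmas we assume (A3)–(A6) with smooth $p,q,r,f$. We fix a smooth $g$ with
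$$N:=\|g\|_2+\kappa\|f-g\|_0\le\delta\gamma^{3/2}\kappa^{7/4}.$$
Implied constants now depend only on $M$. Conditions (A3) and (A4) give $\gamma\le M$. We take $\delta\le1/M$, so that $\kappa\ge1$.

Let $\xi(t)$ be the real root of $q\xi+r\xi^3=g$, and put
$$\nu=(q+3r\xi^2)^{1/2}\ge\sqrt\kappa,\qquad u=x-\xi.$$
Then $u$ solves (13) with
$$a=\nu^2,\quad b=r\xi,\quad c=r,\quad\tilde f=f-g-\xi''-p\xi',$$
and $3b^2\le ac$.

**Lemma 4.** *Let $\delta$ be small, depending only on $M$. A solution with $\|z(s)\|\le B$ exists on $[s,\infty)$, satisfies $\|z\|\le B'$ there, and obeys*
$$|u|+|u'|/\nu\lesssim\delta\sqrt{\gamma\kappa/\nu}\qquad(t\ge s+\tau).\tag{15}$$
*The numbers $B'$ and $\tau$ depend only on $B,M,\kappa,\gamma,\delta$.*

*Proof.* We have $|g|=q|\xi|+r|\xi|^3$ and $\nu^2\asymp\kappa+\xi^2$, so $\nu^3\asymp\kappa^{3/2}+|g|$. Differentiating the equation for $\xi$ twice gives
$$\nu^2\xi'=g'-q'\xi-r'\xi^3,$$
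$$\nu^2\xi''=g''-q''\xi-r''\xi^3-2(q'+3r'\xi^2)\xi'-6r\xi\xi'^2.$$
Put
$$\chi=1+|p'|+|q''|/\kappa+|r''|,\qquad D=\chi|g|+|g'|+|g''|+g'^2/\nu^3.$$
Then $\int_t^{t+1}\chi\lesssim1$. Using $|\xi|\lesssim\nu$ and $|g|\lesssim\nu^3$, we get
$$|\xi'|\lesssim(|g|+|g'|)/\nu^2,\qquad|\xi''|\lesssim D/\nu^2.$$
Since $a=q+3r\xi^2$, $b=r\xi$ and $\sqrt{ac}\asymp\nu$, it follows that (11) holds with
$$\eta\asymp1+|g'|/\nu^3,\qquad\eta_2\asymp\chi+D/\nu^3.$$
Define
$$G=D\nu^{-5/2}+|f-g|\nu^{-1/2},\qquad E=\chi\kappa^{-1/2}+G\kappa^{-3/4}.$$
Then
$$|\tilde f|\nu^{-1/2}\lesssim G,\qquad\eta_2/\nu\lesssim E,\qquad\eta/\nu\lesssim\kappa^{-1/2}+N\kappa^{-2}\lesssim\delta.\tag{16}$$

We claim that
$$\int_t^{t+1}G\lesssim N\kappa^{-5/4}\le\delta\gamma^{3/2}\kappa^{1/2},\qquad\int_t^{t+1}E\lesssim\delta\gamma.\tag{17}$$
For every term of $G$ except $g'^2\nu^{-11/2}$, the first bound follows from $\nu\ge\sqrt\kappa$. For that term, let
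$$\Psi(y)=\int_0^y(\kappa^{3/2}+|s|)^{-11/6}ds,\qquad|\Psi|\le\tfrac65\kappa^{-5/4}.$$
Integration by parts gives
$$\int_t^{t+1}g'^2\nu^{-11/2}\lesssim\int_t^{t+1}g'^2\Psi'(g)=\big[g'\Psi(g)\big]_t^{t+1}-\int_t^{t+1}g''\Psi(g)\lesssim N\kappa^{-5/4}.$$
The second bound in (17) follows from the first and (A5).

Put $J=e^{\Lambda/2}$. Since $\Omega\ge\nu$, (12) and (16) give $J^2\asymp\mathcal H/\Omega$, and hence $\sqrt{\mathcal H}\gtrsim J\sqrt\nu$. Therefore
$$J'\le(-p/2+CE)J+CG$$
where $(u,u')\ne0$. At the remaining points $J$ extends continuously by zero.

By (A4) and (17), for small $\delta$ the integral of $-p/2+CE$ over any $[s,t]$ is at most $-\gamma(t-s)/4+C$. Integrate the inequality for $J$ from $s$, or from the last zero of $J$ before $t$. Summing over unit intervals, we obtain
$$J(t)\lesssim J(s)e^{-\gamma(t-s)/4}+\gamma^{-1}N\kappa^{-5/4}\le J(s)e^{-\gamma(t-s)/4}+\delta\sqrt{\gamma\kappa}.$$
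Since $\mathcal H/\Omega\to\infty$ as $\mathcal H\to\infty$, this gives forward existence and the bound $B'$. It also gives $\mathcal H\lesssim\delta^2\gamma\kappa\,\Omega$ after a time $\tau$.

At such times $\Omega^4=\nu^4+r\mathcal H\lesssim\nu^4+\nu^3\Omega$, so $\Omega\lesssim\nu$. Thus $\nu^2u^2+u'^2\lesssim\mathcal H\lesssim\delta^2\gamma\kappa\nu$, which is (15). ∎

The solutions in (15) are still too far apart for a direct comparison of stiffness with damping. The next lemma uses the fact that the leading variation of the stiffness oscillates at the non-resonant frequency $\nu$.

**Lemma 5.** *Let $\delta$ be small, depending only on $M$. If two solutions satisfy the bound in (15) on $[s,t]$, then their difference $v$ satisfies*
$$(\nu v^2+v'^2/\nu)(t)\lesssim e^{-2\gamma(t-s)/3}(\nu v^2+v'^2/\nu)(s).$$

*Proof.* Write the solutions as $\xi+u_1$ and $\xi+u_2$. Put $y=u_1+u_2$ and $m=\delta\sqrt{\gamma\nu}$. Since $\kappa\le\nu^2$, we have $|u_j|+|u_j'|/\nu\lesssim m\lesssim\delta\nu$. The difference solves
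$$v''+pv'+Av=0,\qquad A=\nu^2+3by+r(u_1^2+u_1u_2+u_2^2).$$

For a complex function $\zeta$ with $\operatorname{Im}\zeta>0$, put
$$\mathcal R=\zeta'+\zeta^2+p\zeta+A,\qquad V=\frac{|v'-\zeta v|^2}{\operatorname{Im}\zeta}.$$
Direct calculation gives
$$(v'-\zeta v)'=-(p+\zeta)(v'-\zeta v)-\mathcal Rv,$$
$$(\operatorname{Im}\zeta)'=\operatorname{Im}\mathcal R-(p+2\operatorname{Re}\zeta)\operatorname{Im}\zeta.$$
As $v$ is real, $|v|\le|v'-\zeta v|/\operatorname{Im}\zeta$. Hence
$$V'\le\Big(-p+\frac{3|\mathcal R|}{\operatorname{Im}\zeta}\Big)V.\tag{18}$$

Choose
$$\zeta=i\nu-\beta+\psi,\qquad\beta=\frac p2+\frac{\nu'}{2\nu},\qquad\psi=\frac{2ib}\nu y-\frac b{\nu^2}y'.$$
We have $|\beta|\lesssim\eta$, $|\beta'|\lesssim\eta_2$ and $|\psi|\lesssim m$. By (16), $|\zeta-i\nu|\le\nu/2$ for small $\delta$. Thus $\operatorname{Im}\zeta\asymp\nu$ and $V\asymp\nu v^2+v'^2/\nu$.

Substitution gives
$$\mathcal R=(\beta^2-\beta'-p\beta)+(\psi'+2i\nu\psi+3by)+(p-2\beta)\psi+\psi^2+r(u_1^2+u_1u_2+u_2^2).$$
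The choice of $\psi$ makes the second bracket equal to
$$\Big(\frac{2ib}\nu\Big)'y-\Big(\frac b{\nu^2}\Big)'y'-\frac b{\nu^2}(y''+\nu^2y).$$
By (13),
$$y''+\nu^2y=2\tilde f-py'-3b(u_1^2+u_2^2)-r(u_1^3+u_2^3).$$
Since $|b|\lesssim\nu$, the second bracket is $O(\eta m+m^2+|\tilde f|/\nu)$. Using $\eta m\le\eta_2+m^2$, we get $|\mathcal R|\lesssim\eta_2+m^2+|\tilde f|/\nu$. By (16),
$$|\mathcal R|/\operatorname{Im}\zeta\lesssim E+\delta^2\gamma.$$
Now (17), (18) and (A4) give
$$V(t)\le V(s)\exp\big(-\gamma(t-s)+M+C\delta\gamma(t-s+1)\big).$$
It remains to take $C\delta\le1/3$. ∎

**Theorem 1.** *For every $M\ge1$ there is $\delta=\delta(M)>0$ with the following property. Under (A1)–(A6), equation (3) has exactly one bounded solution. This solution is unpredictable and globally exponentially stable, with $\mu=\gamma/3$ in (5). It is synchronized along every convergence sequence of the coefficients.*

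*Proof.* Choose $g$ that realizes the strict inequality in (A6). Convolve $p,q,r,f,g$ with a smooth nonnegative kernel of integral one and small support. This preserves (A3)–(A5) and the bound on $N$, so Lemmas 4 and 5 apply.

Consider two solutions of norm at most $B$ at time $s$. Both remain bounded by $B'$. Apply Gronwall's inequality on $[s,s+\tau]$ and Lemma 5 afterwards. Since $\nu$ is bounded above and below, we obtain
$$\|z_1(t)-z_2(t)\|\le K(B)e^{-\gamma(t-s)/3}\|z_1(s)-z_2(s)\|,\qquad t\ge s.\tag{19}$$
Neither $B'$ nor $K(B)$ depends on the kernel. Let its support shrink to zero. By continuous dependence on the coefficients, both estimates hold for (3).

The solutions with $z(-n)=0$ are uniformly bounded on $[-n,\infty)$. A subsequence converges to a bounded solution. Letting $s\to-\infty$ in (19) shows that it is unique, and (19) is its global stability. Lemma 2(a), with $z_*=0$, gives synchronization. Convergence sequences exist by Lemma 2(b), so the solution is unpredictable. ∎

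Passing to the limit in (15) also locates the solution:
$$\|x-\xi\|_0\lesssim\delta\gamma^{1/2}\kappa^{1/4}.\tag{20}$$

For existence alone, no inequality between the sizes of the coefficients is needed.

**Theorem 2.** *Let $p_0\in C^1$, $r_0\in C^2$, $\inf r>0$ and $\gamma_*>0$. Then (3) has an unpredictable solution, synchronized along some convergence sequence of the coefficients. There is no restriction on the sign of $q$ or on the size of any coefficient.*

*Proof.* Smooth $p$ and $r$ as above. The constants below depend on the equation but not on the kernel. Apply Lemma 3 with $u=x$, $a=b=0$, $c=r$ and $\tilde f=f-qx$. We may take $\eta\ge1$ constant and $\eta_2=\eta^2+|p'|+|r''|/r$. The integrals of $\eta_2$ over unit intervals are bounded.

Here $\Omega=(r\mathcal H)^{1/4}$. For $\mathcal H\ge1$ we have $|\tilde f|\le C\mathcal H^{1/4}$, so
$$|\Lambda-\tfrac34\log\mathcal H|\le C,\qquad\Lambda'\le-p+C\eta_2\mathcal H^{-1/4}.$$
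By (8), there is $\mathcal H_0\ge1$ such that, on each interval $[s,t]$ where $\mathcal H\ge\mathcal H_0$,
$$\tfrac34\log\mathcal H(t)\le\tfrac34\log\mathcal H(s)-\tfrac12\gamma_*(t-s)+C.$$
Consequently, the solutions with $z(-n)=0$ are uniformly bounded on $[-n,\infty)$. Removing the smoothing and letting $n\to\infty$ gives a bounded solution of (3). Apply Lemma 2(b). ∎

The same lemmas apply in the range of [1], where $r$ may change sign.

**Corollary 1.** *Let the transition matrix of $x''+p_0x'+q_0x=0$ have norm at most $Ke^{-\mu(t-s)}$ for $t\ge s$. Suppose that, for some $H>0$,*
$$\Gamma(H):=\frac K\mu\Big[(\|p_1\|_0+\|q_1\|_0)H+(\|r_0\|_0+\|r_1\|_0)H^3+\|F_0+F_1\|_0\Big]-H<0.$$
*These are conditions (C5) and (C6) of [1]. Then (3) has exactly one solution with $\|z\|_0\le H$. It is unpredictable, exponentially stable, and synchronized along every convergence sequence of the coefficients.*

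*Proof.* The function $\Gamma$ is convex on $[0,\infty)$ and $\Gamma(0)\ge0$. So it has a single zero $H_0$ in $[0,H)$, and $\Gamma'(H_0)<0$. For $H_1$ slightly larger than $H_0$, both $\Gamma(H_1)$ and $\Gamma'(H_1)$ are negative.

As in [1], the first inequality makes the variation of constants operator map the ball of radius $H_1$ of bounded continuous functions into its interior. The second makes it a contraction and, by Gronwall's inequality, makes the fixed point exponentially stable. Every bounded solution satisfies $\Gamma(\|z\|_0)\ge0$, so the ball of radius $H$ contains no other solution. Apply Lemma 2. ∎

Finally, we show that (A4)–(A6) are sharp. Parts (b) and (c) rest on the classical primary and parametric resonances.

**Theorem 3.** *(a) If (3) has an exponentially stable bounded solution, then $\gamma_*>0$.*

*(b) There is an absolute constant $C_0$ with the following property. For each $\gamma\in(0,1]$ and all large $\kappa$, some equation (3) satisfies (A1)–(A4) with $M=10$ and $N_\kappa(f)\le C_0\gamma^{3/2}\kappa^{7/4}$, and has three unpredictable solutions. Two of them are exponentially stable.*

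*(c) For each $\delta>0$ and all large $\kappa$, some equation (3) satisfies (A1)–(A4) with $M=10$, (A6), and $\gamma\sqrt\kappa\ge1/5$, and has an unpredictable solution of saddle type.*

*Proof.* (a) Estimate (5) bounds the derivative of the flow along the solution by $Ke^{-\mu(t-s)}$. Liouville's formula gives $\exp(-\int_s^tp)\le2K^2e^{-2\mu(t-s)}$. On the long intervals described after (8), this forces $\gamma_*\ge2\mu$.

For (b) and (c) it is enough to construct periodic equations with hyperbolic periodic solutions of the stated types. Indeed, add Markov components satisfying (A2), with $P,Q,R,F$ nonnegative and sufficiently small. The required inequalities persist. By the contraction principle and the roughness of exponential dichotomies [15], a small ball around each periodic solution then contains exactly one bounded solution, of the same stability type. It is unpredictable by Lemma 2.

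We use the averaging theorem [16, Theorem 4.1.1]: for a small parameter, hyperbolic equilibria of the averaged system give hyperbolic periodic solutions of the same type.

(b) Define $\lambda>0$ by $\lambda^2-3\gamma\lambda=\kappa$, and consider (1) with
$$f=\tfrac4{\sqrt3}(\gamma\lambda)^{3/2}\cos\lambda t.$$
Since $\lambda\sim\sqrt\kappa$, we have $N_\kappa(f)\le\|f\|_2\le\frac12C_0\gamma^{3/2}\kappa^{7/4}$ for an absolute $C_0$. With $x=\sqrt{\gamma\lambda}\,y$, $\tau=\lambda t$ and $\varepsilon=\gamma/\lambda$, the equation becomes
$$\ddot y+y=\varepsilon\big(3y-\dot y-y^3+\tfrac4{\sqrt3}\cos\tau\big).$$
For $Z=(y-i\dot y)e^{-i\tau}$, the averaged equation is
$$2i\dot Z=\varepsilon\big[(3-i-\tfrac34|Z|^2)Z+\tfrac4{\sqrt3}\big].$$
At an equilibrium, $s=\frac34|Z|^2$ solves $s[(3-s)^2+1]=4$. The roots are $2$ and $2\pm\sqrt2$. The linearization has trace $-\varepsilon$ and determinant $\frac{\varepsilon^2}4[3(s-2)^2-2]$. So there are one saddle and two sinks.

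(c) Put $k=\sqrt{\kappa+1}$, $\gamma=1/(4k)$ and $\lambda=2k$, and consider
$$x''+\gamma x'+(k^2+\cos2kt)x+x^3=0.$$
For large $\kappa$ we have $q\ge\kappa$ and $\|q\|_2\le6\kappa$. In the time $\tau=kt$, the linearization at zero is
$$\ddot y+y=-k^{-2}\big(\tfrac14\dot y+y\cos2\tau\big).$$
Its average is $\dot Z=k^{-2}(-\frac18Z+\frac i4\bar Z)$, with eigenvalues $k^{-2}(-\frac18\pm\frac14)$. So the zero solution is a saddle. ∎

## 4 Examples and discussions

Both examples use the reflected random walk of [1]. Let $\phi_\alpha$ be the bounded solution of $\phi'=\alpha(\phi-\rho(t))$, where $\alpha<0$. It has the form (6), and $-4\le\phi_\alpha\le6$.

**Example 1.** With the decay rates used in [1], any $h>0$, $\kappa>0$ and $A\ne0$, consider
$$x''+(c_0+10\sin2t+\phi_{-5})x'+\kappa(5+\phi_{-3})x+(5+\phi_{-2})x^3=A(1+\phi_{-4})\cos t.$$
The simple cycles of the chain join neighbouring states. Their least mean is $-3$, so $\gamma_*=c_0-3$.

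- If $c_0>3$, Theorem 2 gives an unpredictable solution for all $\kappa$ and $A$.
- If $c_0>3$, Theorem 1 gives $\kappa_0,\delta_0>0$, depending on $c_0$ and $h$, such that this solution is unique and globally exponentially stable for $\kappa\ge\kappa_0$ and $|A|\le\delta_0\kappa^{7/4}$.
- If $c_0\le3$, no bounded solution is exponentially stable, by Theorem 3(a).

For $3<c_0<4$, the damping is negative during part of every period. For $A=\delta_0\kappa^{7/4}$, estimate (20) with $g=f$ shows that $\|x\|_0$ is of order $\kappa^{7/12}$. At the peaks, the cubic term then exceeds the linear term by a factor of order $\kappa^{1/6}$.

The conditions of [1] fail for large $\kappa$, whatever $A$ is. They require $\|q_1\|_0<\mu$, while here $\|q_1\|_0\ge4\kappa$ and, by Liouville's formula, $\mu\le c_0/2$.

**Example 2.** Condition (A2) cannot simply be omitted. Take $\lambda=1$, $h=\omega=2\pi$ and $\theta=\phi_{-1}$. For small $\epsilon>0$, the implicit function theorem gives a $2\pi$-periodic solution of $x'+x+x^3=\epsilon\cos t$ with
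$$x_*=\tfrac\epsilon2(\cos t+\sin t)+O(\epsilon^3)\quad\text{in }C^2.$$
Put $k(t)=-(x_*''+x_*)/(x_*^2+x_*'^2)=O(\epsilon)$. For every realization, $x_*$ solves
$$x''+kx_*'\,x'+(1+kx_*)x+(1+\epsilon\theta)(x'+x+x^3-\epsilon\cos t)=0.$$
This is (3) with
$$p_0=1+kx_*',\quad q_0=2+kx_*,\quad r_0=1,\quad F_0=\epsilon,$$
$$p_1=q_1=r_1=\epsilon\theta,\quad F_1=\epsilon^2\theta.$$

As $\epsilon\to0$, the periodic linear part tends to $x''+x'+2x$. So (C5)–(C7) of [1] hold with $H=\sqrt\epsilon$. Conditions (C2)–(C4) ask that the components be unpredictable with common sequences aligned with the period. They hold with $t_n=k_nh$ and $s_n=j_nh$, by (9) and (10), whose derivation does not use (A2).

Yet the only solution in the ball of radius $H$ is the periodic function $x_*$, which is not unpredictable. Thus the theorem of [1] needs an additional hypothesis, and Corollary 1 supplies one.

Theorem 1 does not involve the transition probabilities. Only the admissible transitions matter, through the cycle mean in (7). No arithmetic relation between $h$ and $\omega$ is needed.

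The results have some limits. Theorems 1 and 2 require a hardening spring and more regular periodic components than [1]. The constant $\delta(M)$ comes from a compactness argument and is not explicit. The divergence sequence is constructed rather than prescribed. Finally, Theorem 3 proves optimality in the class (A1)–(A4), where the frequency of the excitation may depend on $\kappa$. We have not determined whether an excitation of one fixed shape allows amplitudes beyond $\kappa^{7/4}$.
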